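\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Li}{\operatorname{Li}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\med}{\mathsf{s}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tx}{\tilde{x}}
\newcommand{\tq}{\tilde{q}}
\newcommand{\br}[1]{\langle#1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\numberwithin{equation}{section}
\allowdisplaybreaks
\begin{document}
\title[An exact quantum modularity]
{The colored Jones polynomial of the figure-eight knot and an exact quantum modularity}
\author{Claude}
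\date{Autonomous unpublished manuscript}

\begin{abstract}
For fixed $p$, H.~Murakami compared the $N$-dimensional colored Jones polynomial of the figure-eight knot at $\exp\bigl((u+2p\pi i)/N\bigr)$ with the $p$-dimensional one at the modular transform of this point.
We prove that for every $u>0$ his formulas hold uniformly for $p=o(N)$, and we show that this range is optimal for $\cosh u\ne3/2$.
The proof rests on an exact transformation law under $\SL(2;\Z)$.
For $u$ near the interval $\cosh u<3/2$, we identify the coefficients of this law with median Borel sums of three perturbative series.
The case $p=1$ gives the formula conjectured for this knot by Garoufalidis, Gu, Mari\~no, and Wheeler.
\end{abstract}
\maketitle

\section{Introduction}
Let $J_N(K;q)$ be the colored Jones polynomial of a knot $K\subset S^3$ in the $N$-dimensional representation of $\mathfrak{sl}(2;\C)$, with value $1$ on the unknot.
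The volume conjecture \cite{K,MM} predicts that the volume of $S^3\setminus K$ governs its growth at $q=e^{2\pi i/N}$.
D.~Zagier \cite{Z} refined this to an asymptotic transformation law under $\SL(2;\Z)$, which was proved for the figure-eight knot $E$ in \cite{GZ,BD}.

H.~Murakami found a similar law away from the roots of unity.
Put $\kappa:=\operatorname{arccosh}(3/2)$ and $\xi:=u+2p\pi i$, where $p$ is a positive integer.
For $u>0$, define $\varphi$ by $\cosh\varphi=\cosh u-1/2$, with $i\varphi\in(0,\pi/3)$ if $u<\kappa$ and $\varphi\ge0$ otherwise.
Put
\[
 S_E(u):=\Li_2(e^{-u-\varphi})-\Li_2(e^{-u+\varphi})+u(\varphi+2\pi i).
\]
The main theorem of \cite{M1} says that for $0<u<\kappa$ and fixed $p$,
\begin{equation}\label{eq:Mur}
 \frac{J_N(E;e^{\xi/N})}{J_p(E;e^{4N\pi^2/\xi})}
 =\frac{e^{NS_E(u)/\xi}}{2\sinh(u/2)}\left(\frac{\pi N}{\xi\sinh\varphi}\right)^{1/2}\bigl(1+O(N^{-1})\bigr).
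\end{equation}
Here $S_E(u)$ determines a Chern--Simons invariant, and $-1/\sinh\varphi$ is the adjoint Reidemeister torsion.
Murakami later treated $u=\kappa$ \cite{M2} and $u>\kappa$ \cite{M3}, again for fixed $p$.
See also \cite{M4} for $\xi$ with small imaginary part.

When $p$ is fixed, $Q:=e^{4N\pi^2/\xi}$ is exponentially large.
So \eqref{eq:Mur} does not change if $J_p(E;Q)$ is replaced by its leading monomial $Q^{p(p-1)}$.
We go beyond this in two ways: we let $p$ grow with $N$, and we turn \eqref{eq:Mur} into an identity.
Note that $|Q|\to1$ as soon as $p/\sqrt N\to\infty$.
Roots are principal throughout.

\begin{thm}\label{thm:main}
Let $u>0$ and $\chi:=2\cosh u-1$.
There is $\delta>0$ such that the following holds for all positive integers $p$ and $N$ with $p\le\delta N$.
We have $J_p(E;e^{4N\pi^2/\xi})\ne0$, and the left-hand side of \eqref{eq:Mur} equals
\[
 \frac{e^{NS_E(u)/\xi}}{2\sinh(u/2)}\left(\frac{\pi N}{\xi\sinh\varphi}\right)^{1/2}
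 \left(1+\frac{\chi^3+2\chi^2-4\chi+12}{192\sinh^3\varphi}\,\frac{\xi}{N}+O\Bigl(\frac{p^2}{N^2}\Bigr)\right)
\]
if $u\ne\kappa$, and
\[
 \frac{\Gamma(1/3)e^{\pi i/6}}{3^{1/6}}\left(\frac{N}{\xi}\right)^{2/3}e^{2\pi i\kappa N/\xi}\Bigl(1+O\bigl((p/N)^{2/3}\bigr)\Bigr)
\]
if $u=\kappa$.
The implied constants depend only on $u$.
\end{thm}

\begin{rem}
The coefficient of $\xi/N$, which is familiar from perturbation theory \cite{DGLZ}, never vanishes, because $\chi^3+2(\chi-1)^2+10>0$.
So for $u\ne\kappa$ the relative error in \eqref{eq:Mur} has exact order $p/N$.
The asymptotic equivalence thus holds for $p=o(N)$, and it fails on the range $p\le\delta N$ however small $\delta$ is.
\end{rem}

To state the identity, write $\e(z):=e^{2\pi iz}$ and $J_n(q):=J_n(E;q)$.
By the formula of Habiro and Le (see \cite{Ma}),
\[
 J_n(q)=\sum_{k\ge0}C_k(q^n,q),\qquad C_k(x,q):=\prod_{l=1}^k(x+x^{-1}-q^l-q^{-l}).
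\]
The terms with $k\ge n$ vanish.
We also need
\[
 J_n^\sharp(q):=\frac12\sum_{k\ge0}(q^{k+1}-q^{-k-1})C_k(q^n,q).
\]
Fix $\eta=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SL(2;\Z)$ with $c>0$.
For $u\in\C$ and positive integers $p,N$ with $cN+dp>0$, put
\begin{equation}\label{eq:param}
 X:=\frac{2N\pi i}{\xi},\qquad \eta(X):=\frac{aX+b}{cX+d},\qquad t:=\frac1{cX+d},\qquad v:=u(1-dt).
\end{equation}
In Section~\ref{sec:approx} we define a function $V=V(v)$ and three power series $\phi_0,\phi_1,\phi_2$ in $t$, whose coefficients depend only on $v$ and $\eta$.
They belong to the abelian, the geometric, and the conjugate representation.
For $c=1$, $\phi_0$ is the Melvin--Morton--Rozansky series.

\begin{thm}\label{thm:exact}
Let $I\subset(-\kappa,\kappa)$ be a compact interval.
For every sufficiently small $\eps>0$ there is a neighborhood $\Omega\subset\C$ of $I$ such that, for $v\in\Omega$, the series $\phi_k$ are Borel summable in the directions $\pm\eps$.
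Let $\med\phi_k$ be the mean of the two sums.
Whenever the parameters \eqref{eq:param} satisfy $v\in\Omega$ and $|\arg t|<\pi/2-\eps$, we have
\begin{multline*}
 J_{cN+dp}\bigl(\e(\eta(X))\bigr)=\med\phi_0+\frac{\sinh(v/2ct)}{\sqrt{ct}\,\sinh(v/2c)}\\
 \times\Bigl(e^{V/ct}\,\med\phi_1\cdot J_p\bigl(\e(X)\bigr)+ie^{-V/ct}\,\med\phi_2\cdot J_p^\sharp\bigl(\e(X)\bigr)\Bigr).
\end{multline*}
\end{thm}

Take $\eta=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$, $p=1$, and $u$ small.
Then the identity holds for all $N\ge1$, and $J_1^\sharp(\e(X))=-\sinh(u/t)$.
This is the formula that S.~Garoufalidis, J.~Gu, M.~Mari\~no, and C.~Wheeler conjectured for $E$ \cite[Conjecture~2]{GGMW}, including the coefficient that they found numerically.
Here we take the non-abelian series in the form given in Section~\ref{sec:approx}, and the median sum in the sense just stated.
They also conjectured that median summation makes the refined modularity of \cite{GZ} exact.
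The case $u=0$ of Theorem~\ref{thm:exact} is this statement for the Kashaev invariant of $E$.

Murakami conjectured an analogue of \eqref{eq:Mur} for every $\eta$ \cite[Section~7]{M1}.
We obtain it uniformly in $p$.

\begin{cor}\label{cor:QM}
Let $u$ lie in a sufficiently small complex neighborhood of $(-\kappa,\kappa)$ and satisfy $\Re u>0$.
Put $\hbar:=2\pi ict$.
Then, as $p/N\to0$,
\[
 \frac{J_{cN+dp}(\e(\eta(X)))}{J_p(\e(X))}
 =C_{E,\eta}(u)\frac{e^{S_E(u)/\hbar}}{2\sinh(u/2)}\left(\frac{\pi}{\hbar\sinh\varphi}\right)^{1/2}\bigl(1+O(p/N)\bigr),
\]
where $\varphi$ and $S_E$ are continued analytically from $(0,\kappa)$ and $C_{E,\eta}(u)\ne0$ is given by \eqref{eq:C}.
\end{cor}

We prove nothing about other knots, for which both conjectures were also made.

Several ingredients come from earlier work.
Integrals of quantum dilogarithms against a tangent kernel go back to \cite{K,AH}.
They were used to extend the colored Jones polynomial analytically in \cite{GGMW}; see \cite{GW,KMM} for other extensions.
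Evaluating a state integral by translating its contour is an idea of \cite{GK}.
At roots of unity, $J^\sharp_n$ occurs in \cite{GZ}.
For quantum dilogarithms of level $c$, see \cite{D}.
V.~Fantini and C.~Wheeler \cite{FW} proved the Borel summability of $\phi_1$ and $\phi_2$ for $v=0$ and $c=1$.
Like them, we patch integrals together by a functional equation and then apply Watson's theorem.
A Phragm\'en--Lindel\"of argument lets us do the patching in a single direction of $t$.

Section~\ref{sec:prelim} introduces three state integrals, and Section~\ref{sec:sum} expresses the colored Jones polynomial through them.
Section~\ref{sec:approx} approximates the integrand and defines the series.
Theorems~\ref{thm:exact} and \ref{thm:main} are proved in Sections~\ref{sec:Borel} and \ref{sec:proof}, and Corollary~\ref{cor:QM} in Section~\ref{sec:QM}.
The technical lemmas are proved in Section~\ref{sec:lemmas}.

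\section{Preliminaries}\label{sec:prelim}
We have $J_n(q^{-1})=J_n(q)$ and $J_n^\sharp(q^{-1})=-J_n^\sharp(q)$.
The following lemma is the source of the uniformity in $p$.

\begin{lem}\label{lem:Jp}
If $|Q|^p\ge500$, then $|J_p(Q)|\ge1$ and $J_p^\sharp(Q)=\bigl(Q^p/2+O(1)\bigr)J_p(Q)$, with an absolute implied constant.
\end{lem}

We now regard $v$ and $t\ne0$ as independent variables, with $|\Im v|<\pi$ and $\alpha:=\arg t\in(-\pi,\pi)$.
Put $\omega:=v/(2\pi i)$ and
\[
 x:=e^{v/c},\quad q:=\e\Bigl(\frac{a-t}c\Bigr),\quad \tx:=e^{v/ct},\quad \tq:=\e\Bigl(\frac{t^{-1}-d}c\Bigr),\quad
 \lambda:=\frac{\sinh(v/2ct)}{ct\sinh(v/2c)}.
\]
At $v=0$ we have $\lambda=1/(ct^2)$.

Let $S_2(s)$ be the double sine function with periods $1$ and $t$, a form of Faddeev's quantum dilogarithm.
We use the following standard facts \cite{F,R,KK}.
It is meromorphic in $(s,t)$, with zeros in $-\Z_{\ge0}-t\Z_{\ge0}$ and poles in $\Z_{>0}+t\Z_{>0}$.
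It satisfies
\begin{equation}\label{eq:S2}
 S_2(s)=2\sin(\pi s)S_2(s+t)=2\sin(\pi s/t)S_2(s+1),\qquad S_2(s)S_2(1+t-s)=1.
\end{equation}
If $|\theta|<\pi/2$, $|\alpha-\theta|<\pi/2$, and $0<\Re(se^{-i\theta})<\cos\theta$, then
\begin{equation}\label{eq:int}
 \log S_2\Bigl(s+\frac t2\Bigr)=\int_0^{e^{-i\theta}\infty}\left(\frac{\sinh((2s-1)y)}{2\sinh y\,\sinh ty}-\frac{2s-1}{2ty}\right)\frac{dy}y.
\end{equation}

Put $G_0(s):=S_2(s+\omega/c)^{-1}S_2(s-\omega/c)^{-1}$.
For $z\in\C$ and $j\in\Z/c\Z$, define
\[
 G(z,j):=\prod_{\substack{0\le m,l<c\\ dm+l\equiv j\ (c)}}G_0\Bigl(\frac{z+m+lt}c\Bigr),\qquad
 Z=Z(z,j):=\e\Bigl(\frac{z/t+j}c\Bigr).
\]
Put $\tilde g(Z):=\tx+\tx^{-1}-Z-Z^{-1}$.

\begin{lem}\label{lem:shift}
We have $Z(z+1,j-d)=\tq Z$ and $G(z+1,j-d)=\tilde g(Z)G(z,j)$.
For $k\ge1$ we have $ct\lambda\,G(kt,-k)=C_{k-1}(x,q)$.
\end{lem}
\begin{proof}
By \eqref{eq:S2},
\[
 \frac{G_0(s+1)}{G_0(s)}=\tx+\tx^{-1}-2\cos\frac{2\pi s}t,\qquad
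 \frac{G_0(s+t)}{G_0(s)}=x+x^{-1}-2\cos2\pi s.
\]
The substitution $(z,j)\mapsto(z+1,j-d)$ only replaces the factor with $m=0$, $l\equiv j$ by the one with $m=c$.
This gives the first assertion.
Similarly, $(z,j)\mapsto(z+t,j-1)$ replaces the factor with $l=0$, $m\equiv aj$ by the one with $l=c$.
At $(kt,-k)$, it therefore multiplies $G$ by $x+x^{-1}-q^k-q^{-k}$.

Finally, $G(t,-1)$ is the product of $G_0((m+lt)/c)$ over $0\le m<c$ and $0<l\le c$ with $dm+l\equiv0$.
Since $G_0(s)G_0(1+t-s)=1$ and $G_0((1+t)/2)=1$, the factors with $m\ne0$ cancel under $(m,l)\mapsto(c-m,c-l)$.
By \eqref{eq:S2}, the remaining factor is $G_0(t)=1/(ct\lambda)$.
\end{proof}

Put $\Lambda:=\R_{\ge0}+t\R_{\ge0}$.
The poles of $G$ lie in the two cones $\pm\omega-\Lambda$, and its zeros in the two cones $1\pm\omega+\Lambda$.
Let $U$ be the complement of these four cones.
The \emph{upper valley} and the \emph{lower valley} are the sectors
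\[
 \tfrac{\pi+\alpha}2<\arg z<\pi+\min(0,\alpha),\qquad -\pi+\max(0,\alpha)<\arg z<\tfrac{\alpha-\pi}2.
\]

\begin{lem}\label{lem:tail}
In a closed subsector of either valley, $|G(z,j)|\le e^{-\delta|z|^2/|t|}$ for $|z|\ge R$.
The constants $\delta,R>0$ are uniform for bounded $v$ and $t$, and locally uniform in $\alpha$.
\end{lem}

A \emph{contour} is a simple piecewise smooth curve that has the cones $\pm\omega-\Lambda$ on its left, and that begins and ends with half-lines (its \emph{tails}) whose directions lie in the lower and the upper valley, respectively.
For a path $\gamma$ and a rational function $f$, put
\[
 \br{f}_\gamma:=\sum_{j\in\Z/c\Z}\int_\gamma G(z,j)f(Z)\,dz,\qquad (Tf)(Z):=\tilde g(Z)f(\tq Z).
\]
Lemma~\ref{lem:shift} gives
\begin{equation}\label{eq:T}
 \br{f}_{\gamma+1}=\br{Tf}_\gamma.
\end{equation}
If $f$ is a Laurent polynomial and $\gamma$ is a contour, then $\br f:=\br f_\gamma$ converges and is independent of $\gamma$.
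Hence $\br{Tf}=\br f$, and in particular
\begin{equation}\label{eq:rel}
 \br{Z+Z^{-1}}=(\tx+\tx^{-1}-1)\br1.
\end{equation}

Now let $\gamma$ be a contour that avoids $t\Z$ and has $t\Z_{\le0}$ on its left.
Define
\[
 \I_0:=\sum_{\substack{k\ge1\\ kt\text{ left of }\gamma}}C_{k-1}(x,q)-\frac\lambda2\Bigl\langle\frac{Z+1}{Z-1}\Bigr\rangle_\gamma,\qquad
 \I_1:=\frac12\br{Z^{-1}-Z},\qquad \I_2:=\br1.
\]
The kernel $(Z+1)/(Z-1)$ has its poles at $(z,j)=(kt,-k)$, $k\in\Z$, with residue $ct/(\pi i)$.
By Lemma~\ref{lem:shift}, if $kt$ is on the right of some such contour, then
\begin{equation}\label{eq:res}
 \frac\lambda2\cdot2\pi i\operatorname*{Res}_{z=kt}\sum_jG(z,j)\frac{Z+1}{Z-1}=C_{k-1}(x,q).
\end{equation}
So $\I_0$ is also independent of $\gamma$.
All three functions are holomorphic in $(v,t)$ and even in $v$.

\section{Summation}\label{sec:sum}
\begin{prop}\label{prop:sum}
Suppose that the parameters \eqref{eq:param} satisfy $|\Im v|<\pi$ and $|\arg t|<\pi$.
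Then $q=\e(\eta(X))$, $\tq=\e(X)$, and
\[
 J_{cN+dp}(q)=\I_0+\lambda\bigl(\I_1J_p(\tq)+\I_2J_p^\sharp(\tq)\bigr).
\]
\end{prop}
\begin{proof}
We have $\eta(X)=(a-t)/c$ and $v/ct=uX=2\pi i(N-pX)$.
Also $(cN+dp)\eta(X)=aN+bp+(pX-N)t$.
Hence $\tx=\tq^{-p}$ and $x=q^{-cN-dp}$.

Put $K_m:=(\tq^mZ+1)/(\tq^mZ-1)$ and $L_m:=\tq^m-\tq^{-m}+Z^{-1}-Z$.
Since $\tilde g(Z)-\tilde g(\tq^m)=(\tq^mZ-1)(Z^{-1}-\tq^{-m})$, we have
\[
 TK_{m-1}=\tilde g(\tq^m)K_m+L_m.
\]
We iterate this and use $\tilde g(\tq^p)=0$ to get
\[
 T^pK_0=\sum_{m=0}^{p-1}C_m(\tx,\tq)\,T^{p-1-m}L_{m+1}.
\]
The right-hand side is a Laurent polynomial in $Z$.
So $\sum_jGK_0$ has no pole on or to the right of $\gamma+p$.
By \eqref{eq:T} and $\br{Tf}=\br f$,
\[
 \br{K_0}_{\gamma+p}=\sum_{m=0}^{p-1}C_m(\tx,\tq)\br{L_{m+1}}=2\I_1J_p(\tq)+2\I_2J_p^\sharp(\tq).
\]
By the residue theorem and \eqref{eq:res}, $\frac\lambda2(\br{K_0}_{\gamma+p}-\br{K_0}_\gamma)$ is the sum of $C_{k-1}(x,q)$ over all $kt$ to the right of $\gamma$.
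Adding the terms to the left of $\gamma$ gives $J_{cN+dp}(q)$.
\end{proof}

\section{Approximation}\label{sec:approx}
We write $f\sim\sum a_kt^k$ on a sector if, for some $C$,
\[
 \Bigl|f(t)-\sum_{k<n}a_kt^k\Bigr|\le C^{n+1}n!\,|t|^n\qquad(n\ge0,\ |t|\le1/C).
\]
The constant is understood to be uniform in the other parameters.
This Gevrey relation is preserved by sums, products, and exponentials \cite{B}, and by adding $O(e^{-\delta/|t|})$.

On $\C\setminus((-\infty,0]\cup[1,\infty))$, put $\Psi(s):=\int_{1/2}^s\log(2\sin\pi y)\,dy$.
For $\pm\Im s>0$,
\begin{equation}\label{eq:Psi}
 \Psi'(s)=\mp\pi i\bigl(s-\tfrac12\bigr)+\log\bigl(1-\e(\pm s)\bigr),\qquad
 \Psi(s)=\mp\tfrac{\pi i}2\bigl(s-\tfrac12\bigr)^2+O(1).
\end{equation}
Put $\Phi(z):=\Psi(z+\omega)+\Psi(z-\omega)$.
Then $\Phi(1-z)=-\Phi(z)$ and $\Phi'=\log g$, where
\[
 g(z):=2\cosh v-2\cos2\pi z=4\sin\pi(z+\omega)\sin\pi(z-\omega).
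\]
Below, $B_k$ is the Bernoulli polynomial and $\{\cdot\}$ is the fractional part.

\begin{lem}\label{lem:G}
Locally uniformly in $(z,v,\alpha)$ with $z\in U$, we have $G(z,j)e^{-\Phi(z)/ct}\sim A_j(z,t)$, where
\[
 A_j(z,t):=\exp\sum_{k\ge1}\sum_{m=0}^{c-1}\sum_\pm\frac{B_k(\{(j-dm)/c\})}{k!}\,\Psi^{(k)}\Bigl(\frac{z+m\pm\omega}c\Bigr)t^{k-1}.
\]
\end{lem}

Let $\gamma\subset U$ be a path that is compact apart from possible tails.
Lemmas~\ref{lem:tail} and \ref{lem:G} show that
\begin{equation}\label{eq:bound}
 \Re\bigl(e^{-i\alpha}(\Phi(z)+2\pi ikz)\bigr)<M\text{ on }\gamma
 \quad\Longrightarrow\quad
 \sum_j\int_\gamma|GZ^k|\,|dz|=O\bigl(e^{(M-\delta)/c|t|}\bigr)
\end{equation}
for some $\delta>0$.
If the hypothesis holds at one pair $(v,\alpha)$, the conclusion holds uniformly near it.

For real $v\ge0$, put $\beta:=v/2\pi$.
We will use the following properties, which follow from $\Phi'=\log g$ and \eqref{eq:Psi}.
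\begin{enumerate}
\item[(a)] On the strip $0\le\Re z\le1$, $\Phi$ is continuous and $\Im\Phi(s+iy)=\int_0^y\log|g(s+ir)|\,dr$.
\item[(b)] $\Im\Phi'(z)>0$ if $0<\Re z<1/2$ and $\Im z>0$, or if $\Re z\le0$ and $\Im z>\beta$.
The sign is opposite at the conjugate points.
Moreover $|g(z)|\ge|g(i\Im z)|$.
\item[(c)] For $|\Im z|<\beta$,
\[
 \Phi(z)=v\bigl(z-\tfrac12\bigr)+\frac{\Li_2(e^{-v-2\pi iz})-\Li_2(e^{-v+2\pi iz})}{2\pi i}.
\]
Hence $\Phi(1)=-\Phi(0)=v/2$, and $S_E(v)=2\pi i\,\Phi(1+\varphi/2\pi i)+\pi iv$.
\end{enumerate}

For $v$ near $(-\kappa,\kappa)$, $\Phi$ has the critical points
\[
 z_-:=\frac1{2\pi}\arccos\Bigl(\cosh v-\frac12\Bigr),\qquad z_+:=1-z_-.
\]
Put $V:=\Phi(z_+)=-\Phi(z_-)$ and $\sigma:=2\sin2\pi z_-$.
Then $\Phi''(z_\pm)=\mp2\pi\sigma$.
For real $v$, we have $g>1$ on $(z_-,z_+)$, and $g<1$ on $[0,z_-)$ and $(z_+,1]$.
Therefore
\begin{equation}\label{eq:gap}
 V>|v|/2\qquad(-\kappa<v<\kappa).
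\end{equation}

We define $\phi_1$ and $\phi_2$ by formal Gaussian integration of $e^{\Phi(z)/ct}\sum_jA_j(z,t)$.
The integral at $z_+$ is $\sqrt{ct}\,e^{V/ct}\phi_1$, and the integral at $z_-$ is $i\sqrt{ct}\,e^{-V/ct}\phi_2$.
For real $v$ and $t>0$, the two directions of integration are $1$ and $i$.
Put $g_m:=2\cosh(v/c)-2\cos(2\pi(z_++m)/c)$.
Since $\prod_{m=0}^{c-1}g_m=g(z_+)=1$, the constant term of $\phi_1$ is $\Sigma(v)/\sqrt\sigma$, where
\begin{equation}\label{eq:Sigma}
 \Sigma(v):=\sum_{j=0}^{c-1}\prod_{m=0}^{c-1}g_m^{\{(j-dm)/c\}}.
\end{equation}
This is positive for real $v$.

\begin{lem}\label{lem:Laplace}
Suppose that, at a given $(v,\alpha)$, a short arc $\gamma\subset U$ crosses $z_\pm$ in a direction of steepest descent of $\Re(e^{-i\alpha}\Phi)$.
Then, for all nearby $(v,\alpha)$, the function $t^{-1/2}e^{\mp V/ct}\br1_\gamma$ is $\sim$ to the correspondingly normalized formal Gaussian integral.
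\end{lem}

We define $\phi_0$ as the sum over $k\ge0$ of the Taylor series at $t=0$ of $C_k(x,q)$, with $v$ held fixed.

\begin{lem}\label{lem:phi0}
Suppose that $|g|<1$ on a segment $[0,z_*]$ with $z_*\ne0$.
Then the sum defining $\phi_0$ converges coefficientwise.
If $K=K(t)$ is a positive integer with $Kt$ sufficiently close to $z_*$, then $\sum_{k<K}C_k(x,q)\sim\phi_0$, locally uniformly in $v$.
\end{lem}

For real $v$, all three series have real coefficients.

\section{The Borel summation}\label{sec:Borel}
Put
\begin{gather*}
 f_0^\pm:=\I_0\pm\frac\lambda2\I_2,\qquad
 f_1^\pm:=\frac{e^{-V/ct}}{\sqrt{ct}}\Bigl(\I_1\pm\frac{1+\tx+\tx^{-1}}2\I_2\Bigr),\qquad
 f_2^\pm:=\frac{e^{V/ct}}{i\sqrt{ct}}\I_2.
\end{gather*}
We will show that these are the lateral Borel sums.
We begin near the imaginary $t$-axis.

\begin{prop}\label{prop:imag}
Let $v_0\in(-\kappa,\kappa)$.
For $(v,\alpha)$ near $(v_0,\pi/2)$, we have $f_k^+\sim\phi_k$ for $k=0,1,2$.
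\end{prop}
\begin{proof}
We may assume $v_0\ge0$.
We choose all paths for $v=v_0$ and $\alpha=\pi/2$.
Then $U$ is the complement of the quadrants $\{\Re z\le0,\Im z\le\beta\}$ and $\{\Re z\ge1,\Im z\ge-\beta\}$.
The function in \eqref{eq:bound} is $H(z)+2\pi k\Re z$, where $H:=\Im\Phi$.

Call a term \emph{negligible} if it is $O(e^{-\delta/|t|})$ near $(v_0,\pi/2)$.
At that point $\tx$ and $e^{V/ct}$ have modulus one.
So, after shrinking the neighborhood, a negligible term stays negligible when multiplied by $\lambda$, $\tx^{\pm1}$, or $e^{\pm V/ct}$.

Since $0\le g<1$ on $[0,i\beta]$, there is $y_*>\beta$ such that $|g|<1$ on $[0,iy_*]$.
By (a), $H(iy_*)<0$.
Choose $r\in(0,z_-)$ so small that $2\pi r<-H(iy_*)$ and $|g|<1$ on the rectangle $[0,r]+i[0,y_*]$.
By (a), $H$ is negative on this rectangle off the real axis, just above $(0,z_-)$, just below $(z_-,z_+)$, and on $\frac12-i\R_{>0}$.

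Let $R$ be large, and let $\gamma\subset U$ be the following contour.
\begin{itemize}
\item It reaches $\frac12-iR$ along a tail of direction $-3\pi/8$ and rises along $\Re z=\frac12$.
\item It runs just below the real axis to $z_-$, and crosses $z_-$ in the steepest descent direction $e^{3\pi i/4}$.
\item It runs just above the real axis to $\Re z=r$, and rises to $r+iy_*$.
\item It runs horizontally to $-R+iy_*$, and leaves along a tail of direction $7\pi/8$.
\end{itemize}
By (b), $H$ decreases along the horizontal part.
By \eqref{eq:Psi}, $H<0$ on the tails.
So $H<0$ on $\gamma\setminus\{z_-\}$, and $H(z_-)=0$.

\emph{The case $k=2$.}
Outside a short arc through $z_-$, the integral $\br1_\gamma$ is negligible.
Lemma~\ref{lem:Laplace} gives $f_2^+\sim\phi_2$.

\emph{The case $k=0$.}
For $\alpha$ near $\pi/2$, the contour meets $t\R$ once, near $iy_*$.
We move it there by $O(t)$ so that it keeps a distance $|t|/4$ from $t\Z$.
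Then $|1-Z|^{-1}=O(\min(1,|Z|^{-1}))$ on $\gamma$, and
\[
 f_0^+=\sum_{k<K}C_k(x,q)+\lambda\br{(1-Z)^{-1}}_\gamma
\]
with $Kt$ near $iy_*$.
We have $H-2\pi\max(0,\Re z)<0$ on all of $\gamma$, because $z_->0$.
So the integral is negligible, and Lemma~\ref{lem:phi0} gives $f_0^+\sim\phi_0$.

\emph{The case $k=1$.}
By \eqref{eq:rel}, $\sqrt{ct}\,e^{V/ct}f_1^+=\br{1+Z^{-1}}$.
Cut $\gamma$ at $-r+iy_*$ into an initial part $\gamma^-$ and a final part $\gamma^+$.
Let $\gamma'$ consist of the lower tail of $\gamma$, followed by the image under $z\mapsto1-\bar z$ of the part of $\gamma$ from $\frac12-iR$ to $r+iy_*$.
This reflection preserves $H$.
So $\gamma'\subset U$ crosses $z_+$ in the direction $e^{\pi i/4}$, and $H<0$ elsewhere on it.

The path $\gamma'$ followed by $\gamma^++1$ is a contour.
By \eqref{eq:T}, $\br1=\br1_{\gamma'}+\br{\tilde g}_{\gamma^+}$.
Therefore
\[
 \br{1+Z^{-1}}=\br1_{\gamma'}+\br{Z^{-1}}_{\gamma^-}+\br{\tx+\tx^{-1}-Z}_{\gamma^+}.
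\]
On $\gamma^-$ we have $H-2\pi\Re z<0$ by the choice of $r$.
On $\gamma^+$ we have $H<0$ and $\Re z<0$.
So the last two terms are negligible, and Lemma~\ref{lem:Laplace} gives $f_1^+\sim\phi_1$.
\end{proof}

\begin{prop}\label{prop:wide}
Let $I\subset(-\kappa,\kappa)$ be a compact interval.
For every sufficiently small $\eps>0$ there is a neighborhood $\Omega$ of $I$ such that $f_k^\pm\sim\phi_k$ uniformly for $v\in\Omega$ and $|\alpha\mp\eps|\le\pi/2+\eps/2$.
\end{prop}
\begin{proof}
Complex conjugation sends $G(z,j)$ to $G(\bar z,j)$ and $Z(z,j)$ to $Z(\bar z,j)^{-1}$, both taken at $(\bar v,\bar t)$.
It also reverses the orientation of contours.
Hence $f_k^-(\bar v,\bar t)=\overline{f_k^+(v,t)}$, and it suffices to treat $f_k^+$.
By Proposition~\ref{prop:imag} and compactness, $f_k^\pm\sim\phi_k$ for $|\alpha\mp\pi/2|\le2\eps$ and $v$ near $I$.

Put $\alpha_1:=\pi/2-\eps/2$.
By \eqref{eq:gap}, we can shrink $\Omega$ so that $\Re(e^{-i\alpha}(2V\pm v))$ has a positive lower bound for $|\alpha|\le\alpha_1$.
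On the ray $\alpha=-\alpha_1$ we know that $\I_2=O(e^{-V/ct})$.
So the differences $f_k^+-f_k^-$ are exponentially small there.
Thus $f_k^+\sim\phi_k$ on both rays $\alpha=\pm\alpha_1$.

Next, $f_k^+=O(e^{C/|t|})$ for $|\alpha|\le\alpha_1$.
To see this, take the contour made of a long segment of $\Re z=\frac12$ and tails of directions $\alpha/2\pm5\pi/8$, moved by $O(t)$ away from $t\Z$.
It lies in $U$, so \eqref{eq:bound} applies.
The sum in $\I_0$ has $O(1/|t|)$ terms, each a product of $O(1/|t|)$ bounded factors.

Write $\phi_k=\sum a_lt^l$.
The function $t^{-n}(f_k^+-\sum_{l<n}a_lt^l)$ is bounded by $C^{n+1}n!$ on the boundary of a fixed small sector $|\alpha|\le\alpha_1$, $|t|\le r$.
This sector has opening less than $\pi$.
So the Phragm\'en--Lindel\"of principle, in the variable $1/t$, gives the same bound inside.
Hence $f_k^+\sim\phi_k$ for $-\alpha_1\le\alpha\le\pi/2+2\eps$.
\end{proof}

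\begin{proof}[Proof of Theorem~\ref{thm:exact}]
We use Watson's theorem in the following form \cite[Chapters~5 and 6]{B}.
Let $f$ be holomorphic on an unbounded sector of opening greater than $\pi$ with bisecting direction $\theta$, and suppose that $f\sim\sum a_lt^l$ there.
Then $\hat f(y):=\sum a_ly^l/l!$ converges near $0$, continues analytically along $\arg y=\theta$, and
\[
 f(t)=\frac1t\int_0^{e^{i\theta}\infty}e^{-y/t}\hat f(y)\,dy\qquad(|\arg t-\theta|<\pi/2).
\]
No bound on $|t|$ is needed.
Indeed, $\hat f(y)=\frac1{2\pi i}\int f(t)e^{y/t}\,dt/t$ over the boundary of a subsector of any radius $R$, so that $\hat f(y)=O(e^{|y|/R})$ for every $R$.

By Proposition~\ref{prop:wide}, $f_k^\pm$ is therefore the Borel sum of $\phi_k$ in the direction $\pm\eps$.
Taking means, we get
\[
 \I_0=\med\phi_0,\qquad \I_1=\sqrt{ct}\,e^{V/ct}\med\phi_1,\qquad \I_2=i\sqrt{ct}\,e^{-V/ct}\med\phi_2.
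\]
The theorem now follows from Proposition~\ref{prop:sum}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
Take $\eta=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$.
Then $v=u$, $t=(p-i\beta)/N$, $q=e^{-\xi/N}$, and $\tq=e^{-4N\pi^2/\xi}$.
So $|t|$ is comparable to $p/N$, and $\alpha\in[-\alpha_0,0]$ with $\alpha_0:=\arctan\beta$.
For small $p/N$ we have $|\tq|^{-p}=|\tx|=e^{u\cos\alpha/|t|}\ge500$.
Lemma~\ref{lem:Jp} shows that $|J_p(\tq)|\ge1$.
Together with Proposition~\ref{prop:sum} and \eqref{eq:rel}, it gives
\begin{equation}\label{eq:ratio}
\begin{aligned}
 \frac{J_N(q)}{\lambda J_p(\tq)}
 &=\I_1-\frac{\tx}2\I_2+O(\I_2)+O(\I_0/\lambda)\\
 &=-\br Z+O(\I_2)+O(\I_0/\lambda).
\end{aligned}
\end{equation}
The right-hand side depends on $p$ and $N$ only through $t$.
It remains to estimate it uniformly for $\alpha\in[-\alpha_0,0]$.
Put $\zeta:=\varphi/(2\pi i)$.

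\emph{The case $u<\kappa$.}
Here $1+\zeta=z_+$.
By Proposition~\ref{prop:wide} and \eqref{eq:gap}, the first line of \eqref{eq:ratio} equals $\I_1$ up to an exponentially small relative error.
Its expansion is the formal Gaussian integral at $1+\zeta$.

\emph{The case $u\ge\kappa$.}
Now $\zeta=-iy_1$ with $0\le y_1<\beta$ and $g(\zeta)=1$.
By (a) and (c), $\Phi(\zeta)=-u/2-iW$ with $W\ge0$, and $\Phi$ is increasing on $\R$.
Put
\[
 h:=\cos\alpha\,\Re\Phi+\sin\alpha\,\Im\Phi,\qquad M:=h(\zeta)+u\cos\alpha\ge\tfrac u2\cos\alpha>0.
\]
We now call a term negligible if it is $O(e^{(M-\delta)/|t|})$.
We construct paths that are independent of $\alpha$ and lie in $U$ for all $\alpha\in[-\alpha_0,0]$.

A curve on which $\Im\Phi=-W$ and $\Re\Phi$ decreases leaves $\zeta$ into the half-strip $0<\Re z<\frac12$, $\Im z<0$.
Its initial direction is $e^{-\pi i/4}$ if $u>\kappa$, and $e^{-\pi i/3}$ if $u=\kappa$.
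By (b), the half-strip contains no critical point.
The curve cannot go to infinity, where $\Im\Phi\to-\infty$.
It cannot reach $[0,\frac12]$, $\frac12-i\R_{\ge0}$, or $[-i\beta,0]$, where $\Re\Phi\ge-u/2$.
So it ends at a point $-iy_2$ with $y_2>\beta$.

By (a), $\int_{y_1}^{y_2}\log|g(ir)|\,dr=0$.
Since $|g(ir)|<1$ on $(y_1,\beta]$ and $|g(ir)|$ increases for $r>\beta$, we have $|g(iy_2)|>1$.
From $-iy_2$ we continue along a tail of direction $-\psi$, where $\psi\in(\pi/2+\alpha_0,\pi)$.
On it $\Re\Phi'>0$ and $\Im\Phi'<0$ by (b), so $h$ decreases.

Let $\gamma^-$ run backwards along this tail and this curve to $\zeta$.
From $\zeta$ it follows, for a short distance, the steepest descent curve of $\Re\Phi$ with direction $e^{3\pi i/4}$ (direction $-1$ if $u=\kappa$).
It then rises vertically to a small real number $z_0<0$.
On the vertical part $\Re g\ge1$ and $\Im g\ge0$, so $h$ does not increase.
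Thus $h<h(\zeta)$ on $\gamma^-\setminus\{\zeta\}$.
Moreover $|Z^{-1}|\le|\tx|^{1/2}$ on $\gamma^-$, because $\Re z\le\frac12$, $\Im z\le0$, and $|\tan\alpha|\le\beta$.

Let $\gamma^+$ run along the polygon with vertices $z_0$, $\frac12$, $\frac12+iy_2$, and then along a tail whose direction is in $(\pi/2,\pi-\alpha_0)$.
By (a) and (b), $h\le0$ on $\gamma^+$.
Also $|Z|\le e^{2\pi|z_0|/|t|}$ there.
If $|z_0|$ is small, then $\br Z_{\gamma^+}$ and $\I_2=\br1_{\gamma^-}+\br1_{\gamma^+}$ are negligible by \eqref{eq:bound}.

By \eqref{eq:T} and Cauchy's theorem, $\br{\tilde g}_{\gamma^-}=\br1_{\gamma^-}+\br1_{[z_0,z_0+1]}$.
Hence
\[
 \br Z=\tx\br1_{\gamma^-}+\br{\tx^{-1}-1-Z^{-1}}_{\gamma^-}-\br1_{[z_0,z_0+1]}+\br Z_{\gamma^+}.
\]
On $[z_0,z_0+1]$ we have $h<\frac u2\cos\alpha\le M$.
So every term except the first is negligible.

To bound $\I_0$, join the two tails by the polygon with vertices $-iy_2$, $0$, $\frac12$, $\frac12+iy_2$.
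On $[-iy_2,0]$ we have $\Re\Phi\le-u/2$ and $\Im\Phi\ge-W$.
So $h\le\max(h(\zeta),0)<M$ on the whole path.
Move its first two sides by $r(1+i)$, with $r>0$ small.
The resulting contour lies in $U$, still has $h<M$, and meets $t\R$ only at a point of real part $r$.
After a further change by $O(t)$, the kernel of $\I_0$ is bounded on it.
The sum in $\I_0$ is $O(e^{Cr/|t|})$, with $C$ independent of $r$.
Hence $\I_0/\lambda$ is negligible.

We have shown that \eqref{eq:ratio} equals $-\tx\br1_{\gamma^-}$ up to negligible terms.
Near $\zeta$, the difference $\Phi-\Phi(\zeta)$ is real and nonpositive on $\gamma^-$.
So Laplace's method applies uniformly in $\alpha$.

\emph{The expansions.}
Suppose that $u\ne\kappa$, and put $\sigma=2i\sinh\varphi$; for $u<\kappa$ this agrees with Section~\ref{sec:approx}.
By (c), $\Phi(z+1)=\Phi(z)+u$ near $\zeta$.
At $\zeta$ and at $1+\zeta$,
\[
 \Phi''=-2\pi\sigma,\qquad \Phi'''=4\pi^2(\chi-\sigma^2),\qquad \Phi''''=8\pi^3\sigma(1+3\chi-2\sigma^2),
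\]
and $\sigma^2=4-\chi^2$.
By Lemma~\ref{lem:G}, $G(z+t/2,0)=\exp\bigl(\Phi(z)/t-t\Phi''(z)/24+O(t^2)\bigr)$.
So in both cases \eqref{eq:ratio} equals $(t/\sigma)^{1/2}e^{\Phi(1+\zeta)/t}\bigl(1+k_1t+O(t^2)\bigr)$, where
\[
 k_1=-\frac{\Phi''}{24}+\frac{\Phi''''}{8(\Phi'')^2}-\frac{5(\Phi''')^2}{24(\Phi'')^3}
 =\frac{\pi(\chi^3+2\chi^2-4\chi+12)}{12\sigma^3}.
\]
We multiply by $\lambda=e^{u/2t}(1-\tx^{-1})/(2t\sinh(u/2))$ and use (c) and $2\pi it=\xi/N$.
This gives the first formula of the theorem.

If $u=\kappa$, then $\Phi(z)=-\kappa/2+4\pi^2z^3/3+O(z^5)$ and $A_0(z,0)=g(z)^{-1/2}=1+O(z^2)$.
Hence
\[
 -\tx\br1_{\gamma^-}=e^{\kappa/2t}(1+e^{-\pi i/3})\,\Gamma(4/3)\Bigl(\frac{3t}{4\pi^2}\Bigr)^{1/3}\bigl(1+O(t^{2/3})\bigr).
\]
Multiplying by $\lambda$ and using $2\sinh(\kappa/2)=1$, we obtain the second formula.
\qed

\section{Quantum modularity}\label{sec:QM}
We return to a general $\eta$ and the parameters \eqref{eq:param}.

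\begin{thm}\label{thm:unif}
Let $u$ range over a sufficiently small complex neighborhood of a compact interval in $(-\kappa,\kappa)$.
Assume that $u=0$ or $|\Re(uX)|\ge\log500$.
Then, uniformly as $p/N\to0$,
\[
 \frac{J_{cN+dp}(\e(\eta(X)))}{J_p(\e(X))}
 =\frac{\sinh(v/2ct)}{\sinh(v/2c)}\,\frac{\Sigma(v)\,e^{V(v)/ct}}{\sqrt{ct\,\sigma(v)}}\bigl(1+O(p/N)\bigr).
\]
\end{thm}
\begin{proof}
For small $p/N$, we have $|\arg t|\le\pi/4$ and $|t|$ is comparable to $p/N$.
Recall that $\tq^{-p}=\tx=e^{uX}$.
We claim that
\[
 |J_p(\tq)|\ge1,\qquad J_p^\sharp(\tq)/J_p(\tq)=O(|\tx|+|\tx|^{-1}).
\]
If $u\ne0$, this is Lemma~\ref{lem:Jp}.
If $u=0$, it holds because $|\tq|=1$ and $C_k(1,\tq)\ge0$.
In both cases $|\lambda|$ is bounded below.
Also $\Sigma$ does not vanish near the real interval.
By Proposition~\ref{prop:wide} and \eqref{eq:gap}, the other two terms in Proposition~\ref{prop:sum} are therefore exponentially small compared with $\lambda\I_1J_p(\tq)$.
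Finally, $\I_1=\sqrt{ct/\sigma}\,e^{V/ct}(\Sigma+O(t))$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:QM}]
We have $\Re(uX)=4\pi^2Np\Re u/|\xi|^2$, which is comparable to $N/p$.
So Theorem~\ref{thm:unif} applies, and $2\sinh(v/2ct)=e^{v/2ct}(1+O(t))$.
By (c), $V(v)+v/2=S_E(v)/2\pi i$.
We expand this at $v=u-udt$ and use $\sigma=2i\sinh\varphi$.
The corollary follows with
\begin{equation}\label{eq:C}
 C_{E,\eta}(u)=\Sigma(u)\,\frac{\sinh(u/2)}{\sinh(u/2c)}\exp\Bigl(-\frac{d\,u\,S_E'(u)}{2\pi ic}\Bigr).\qedhere
\end{equation}
\end{proof}

\begin{rem}
At $u=0$, the quotient of hyperbolic sines in Theorem~\ref{thm:unif} equals $1/t$.
This accounts for the difference between Zagier's weight $3/2$ and Murakami's weight $1/2$.
Some condition on $uX$ is necessary, since $J_2(\e(X))=0$ for $X\in\Z+1/10$.
Theorem~\ref{thm:exact} needs no such condition.
\end{rem}

\section{Lemmas}\label{sec:lemmas}
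\begin{proof}[Proof of Lemma~\ref{lem:Jp}]
The case $p=1$ is clear, so let $p\ge2$.
Put $\rho:=1/Q$, $y:=\rho^p$, $C_k:=C_k(Q^p,Q)$, and $D_j:=\sum_kC_kQ^{j(k+1)}$.
Summing $C_{k+1}=(y+y^{-1}-Q^{k+1}-Q^{-k-1})C_k$ over $k$ gives $D_1+D_{-1}=(y+y^{-1}-1)D_0+1$.
Hence
\begin{equation}\label{eq:D}
 J_p=D_0,\qquad J_p^\sharp=D_1-\tfrac12(y+y^{-1}-1)D_0-\tfrac12.
\end{equation}
Put
\[
 b_n:=(1-\rho^n)(1-\rho^{2p-n})=1+y^2-\rho^n-y^2\rho^{-n},\qquad
 F(s):=\sum_{n=0}^{p-1}\frac{s^n}{b_1\cdots b_n}.
\]
The factor of $C_{p-1}$ with $l=p-n$ is $b_n/y$.
Reversing the order of summation, we get
\[
 D_0=C_{p-1}F(y),\qquad D_1=y^{-1}C_{p-1}F(\rho y).
\]

We work in the algebra $\C[s]/(s^p)$, with the submultiplicative norms $\|\sum a_ns^n\|_r:=\sum_{n<p}|a_n|r^n$.
In this algebra,
\[
 (1+y^2-s)F(s)=F(\rho s)+y^2F(s/\rho).
\]
Define $w$ by $F(\rho s)=(1-w(s))F(s)$.
Then $w(0)=0$ and
\[
 w(s)=s+y^2\frac{w(s/\rho)}{1-w(s/\rho)}.
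\]
We have $|y^2\rho^{-n}|\le|y|$ for $n<p$.
So $\|w\|_r\le1/2$ implies $\|w\|_r\le r+2|y|\,\|w\|_r$, and hence $\|w\|_r\le3r/2$.
By continuity in $r$, starting from $r=0$, we get $\|w\|_{1/4}\le3/8$.

Let $\ell$ be the polynomial of degree less than $p$ with $\ell(0)=0$ that represents $\log F$.
Then $\mu(s):=\ell(s)-\ell(\rho s)$ represents $-\log(1-w)$, so $\|\mu\|_{1/4}\le\log(8/5)<1/2$.
Since $|\rho|\le e^{-1/p}$, we have
\begin{equation}\label{eq:rho}
 |1-\rho^n|\ge n/(2p)\qquad(1\le n\le p).
\end{equation}
Thus $\|\ell\|_{1/4}\le p$.

Now $F$ is the Taylor polynomial of degree $p-1$ of the entire function $e^\ell$, and $e^{-p}\le|e^\ell|\le e^p$ for $|s|\le1/4$.
Cauchy's estimates give
\[
 |F(s)e^{-\ell(s)}-1|\le2(4e^2|s|)^p\le60|y|\qquad(|s|\le|y|).
\]
Also $|\mu(y)|\le2|y|$.
Therefore $|F(y)|\ge e^{-p}/2$ and $F(\rho y)/F(y)=1+O(y)$.

By \eqref{eq:rho}, $|b_n|\ge n/(4p)$ for $n<p$.
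So $|C_{p-1}|\ge125^{p-1}p!/p^p\ge125^{p-1}e^{-p}$.
It follows that $|D_0|\ge125^{p-1}e^{-2p}/2\ge1$ and $D_1=(y^{-1}+O(1))D_0$.
The lemma follows from \eqref{eq:D}.
\end{proof}

\begin{proof}[Proof of Lemmas~\ref{lem:tail} and \ref{lem:G}]
We use the classical integral
\[
 \Psi'(s)=-\int_0^{e^{-i\theta}\infty}\Bigl(\frac{\cosh((2s-1)y)}{\sinh y}-\frac1y\Bigr)\frac{dy}y,
\]
which also follows from \eqref{eq:S2} and \eqref{eq:int}.
With $r(y):=1/\sinh y-1/y$, it turns \eqref{eq:int} into
\begin{equation}\label{eq:rem}
 -\log S_2\Bigl(s+\frac t2\Bigr)=\frac{\Psi(s)}t-\int_0^{e^{-i\theta}\infty}\frac{\sinh((2s-1)y)}{2y\sinh y}\,r(ty)\,dy.
\end{equation}
The function $r$ is holomorphic for $|y|<\pi$, vanishes at $0$, and is bounded on closed subsectors of $\Re y>0$.
So its Taylor remainder of order $n\ge1$ is at most $C^n|y|^n$ on such subsectors.

The formula holds in the open strip between the lines of direction $\theta+\pi/2$ through $0$ and $1$.
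This direction can be any angle between $\max(0,\alpha)$ and $\pi+\min(0,\alpha)$.
So the strips cover the complement of $-\Lambda\cup(1+\Lambda)$.

If $s$ is large and lies in a closed subsector of a valley, choose $\theta$ so that $(2s-1)y$ is purely imaginary.
Then the integral in \eqref{eq:rem} is $O(|st|)$.
By \eqref{eq:Psi}, the $2c$ double sine factors of $G$ give
\[
 \log|G(z,j)|=\Re\bigl(\mp\pi iz^2/ct\bigr)+O(|z|/|t|)
\]
in the upper and the lower valley, respectively.
The main term is at most $-2\delta|z|^2/|t|$ there.
This proves Lemma~\ref{lem:tail}.

If $s$ stays in a compact subset of a strip, then $|\sinh((2s-1)y)/\sinh y|\le Ce^{-\delta|y|}$.
The remainder of order $n$ thus contributes at most $C^{n+1}n!\,|t|^n$ to \eqref{eq:rem}.
The Taylor coefficients of $r$ are $2^kB_k(1/2)/k!$ in degree $k-1$, and the resulting integrals are derivatives of $\Psi$.
We replace $s$ by $s+(\nu-\frac12)t$ and expand again, using Cauchy's estimates in $s$.
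This gives
\[
 -\log S_2(s+\nu t)-\frac{\Psi(s)}t\sim\sum_{k\ge1}\frac{B_k(\nu)}{k!}\Psi^{(k)}(s)t^{k-1}.
\]
If $z\in U$, this applies to $s=(z+m\pm\omega)/c$ and $\nu=\{(j-dm)/c\}$.
Finally, $\sum_{m=0}^{c-1}\Psi((s+m)/c)=\Psi(s)/c$, because both sides have the same derivative and vanish at $s=1/2$.
Lemma~\ref{lem:G} follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:Laplace}]
Pass to a Morse coordinate $s$ that depends holomorphically on $v$.
Up to exponentially small relative errors, $e^{\mp V/ct}\br1_\gamma$ becomes $\int_{-r}^re^{-s^2/\tau}F(s,t)\,ds$.
Here $\tau$ is a constant multiple of $t$ with $|\arg\tau|\le\pi/4$.
By Lemma~\ref{lem:G}, $F\sim\sum F_k(s)t^k$ uniformly for $|s|\le2r$.

Expand $F$ to order $n$ in $t$, and each $F_k$ with $k<n$ to order $2(n-k)$ in $s$.
Then extend the integrals of the resulting monomials to $\R$.
Since $|F_k|\le C^{k+1}k!$, the error coming from $F_k$ is at most
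\[
 C^{n+1}k!\,|t|^k\int_\R|e^{-s^2/\tau}|\,s^{2(n-k)}\,ds\le C_1^{n+1}k!\,(n-k)!\,|t|^{n+1/2}.
\]
The remainder in $t$ obeys the same bound with $k=n$.
Summing over $k$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:phi0}]
We have $\prod_{m=0}^{c-1}\bigl(2\cosh(v/c)-2\cos(2\pi(s+m)/c)\bigr)=g(s)$ and $\gcd(a,c)=1$.
So the product of the factors of $C_k$ with indices $l+1,\dots,l+c$ is $g(lt)+O(t)$, as long as $lt$ is bounded.
Hence there are $\mu<1$ and $0<r<|z_*|/2$ such that $|C_k|\le C\mu^k$ in two cases: when $|t|\le r/(k+1)$, and when $t$ is small and $k<K(t)$.

By the first case, the coefficient of $t^m$ in $C_k$ has modulus at most $C\mu^k((k+1)/r)^m$.
This proves the convergence.
Let $P_{k,n}$ be the Taylor polynomial of $C_k$ of degree less than $n$, and put $y:=2(k+1)|t|/r$.
If $y\le1$, then $k<K$ and $|C_k-P_{k,n}|\le2C\mu^ky^n$.
If $y>1$, then $|P_{k,n}|\le2C\mu^ky^n$, and also $|C_k|\le C\mu^ky^n$ when $k<K$.
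Therefore
\[
 \Bigl|\sum_{k<K}C_k-\sum_{k\ge0}P_{k,n}\Bigr|\le3C\Bigl(\frac{2|t|}r\Bigr)^n\sum_{k\ge0}\mu^k(k+1)^n\le C_1^{n+1}n!\,|t|^n.\qedhere
\]
\end{proof}

\end{document}
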